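\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the Liouville theorem for the subcritical biharmonic equation on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ma, Wu and Wu: on a complete non-compact manifold of dimension \(n\geqslant5\) with nonnegative Ricci curvature, the equation
\[\Delta^2u=u^\alpha,\qquad 1<\alpha<\frac{n+4}{n-4},\]
has no positive superharmonic \(C^4\) solution. The proof applies one elementary lemma to two scalar functions, and a one-line factorization replaces the invariant tensor identity. A separate short argument shows that superharmonicity need not be assumed.
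\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, \((M^n,g)\) is a connected, complete, non-compact Riemannian manifold with \(n\geqslant5\) and \(\mathrm{Ric}\geqslant0\), and \(\Delta=\dv\nabla\). We are concerned with the equation
\begin{equation}\label{eq}
\Delta^2u=u^\alpha\quad\text{on }M,
\end{equation}
and our purpose is to give a simple proof of the following result.

\begin{theorem}[Ma--Wu--Wu \cite{MWW25}]\label{thm:main}
If \(1<\alpha<\frac{n+4}{n-4}\), then \eqref{eq} has no positive solution \(u\in C^4(M)\) with \(\Delta u\leqslant0\).
\end{theorem}

The second-order model is the theorem of Gidas--Spruck \cite{GS81}, which excludes positive solutions of \(-\Delta u=u^\alpha\) on such manifolds for \(1<\alpha<\frac{n+2}{n-2}\). Their integral identity can be recast as a differential inequality for a scalar auxiliary function, often called a \(P\)-function. For this point of view see Lu \cite{Lu23}, Ciraolo--Farina--Polvara \cite{CFP24} and He--Sun--Wang \cite{HSW24}.

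In the fourth-order case, Lin \cite{Lin98} settled the problem in \(\mathbb R^n\) by moving planes. On closed Einstein manifolds, V\'etois \cite{Vet22} proved uniqueness for the constant \(Q\)-curvature equation by an Obata-type identity. The proof of Theorem \ref{thm:main} in \cite{MWW25}, which is the only one we know, is of the same type. After a pointwise estimate for \(\Delta u\), it combines six divergence identities for invariant tensors, verifies that a \(3\times3\) matrix depending on \(n\) and \(\alpha\) is positive definite, and ends with a chain of integral estimates. Li--Wu--Zhou \cite{LWZ26} have since used invariant tensors to treat the critical exponent under additional hypotheses.

We keep only the first of these steps, in a stronger form. Put
\begin{equation}\label{constants}
a=\frac{\alpha-1}{4}\in\Big(0,\frac2{n-4}\Big),\qquad \kappa=\frac{(1+a)(1+3a)}{1+2a}=1+2a-\frac{a^2}{1+2a}.
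\end{equation}
We first show that a solution as in Theorem \ref{thm:main} must satisfy
\begin{equation}\label{pointwise}
-\Delta u\geqslant\tau\Big(a\frac{|\nabla u|^2}{u}+\kappa^{-1/2}u^{1+2a}\Big)\qquad\text{for some constant }\tau>1.
\end{equation}
The method for this step comes from \cite{MWW25,LWZ26}. The new ingredient is the identity \eqref{identity}, which shows that \eqref{pointwise} is already contradictory. This identity concerns a linear combination of \(\Delta u/u\) and \(u^{2a}\), and it contains neither the Hessian of \(u\) nor the curvature. Both steps rest on the same elementary lemma, and the only geometric facts used are Bochner's formula and Bishop's volume bound.

The sign condition in Theorem \ref{thm:main} is in fact redundant.

\begin{theorem}\label{thm:sign}
If \(\alpha>1\), every positive \(C^4\) solution of \eqref{eq} satisfies \(\Delta u\leqslant0\). Hence \eqref{eq} has no positive \(C^4\) solution at all when \(1<\alpha<\frac{n+4}{n-4}\).
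\end{theorem}

In \(\mathbb R^n\) this is well known, see \cite{Lin98,FWX15}. On manifolds, the sign of \(\Delta u\) was obtained in \cite{LWZ26} from conditions at infinity. The proof of Theorem \ref{thm:main} does not use Theorem \ref{thm:sign}.

We write \(\langle\cdot,\cdot\rangle\) for the metric, \(B_R\) for the geodesic ball of radius \(R\) about a fixed point \(o\), and \(f_+=\max\{f,0\}\). The letter \(C\) stands for positive constants independent of \(R\).

Section \ref{sec:estimate} contains the lemma and the estimate \eqref{pointwise}. Section \ref{sec:identity} contains the identity and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:sign} is proved in Section \ref{sec:sign}.

\section{A lower bound for \(-\Delta u\)}\label{sec:estimate}

Fazly--Wei--Xu \cite{FWX15} found an inequality of the form
\[-\Delta u\geqslant\frac2{n-4}\frac{|\nabla u|^2}{u}+c\,u^{\frac{\alpha+1}2}\]
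for bounded positive solutions in \(\mathbb R^n\); see also Ng\^o--Nguyen \cite{NN26}. On manifolds, Ma--Wu--Wu \cite{MWW25} proved it with \(c=0\) by a Bernstein computation and a continuity argument, and Li--Wu--Zhou \cite{LWZ26} obtained the sharp \(c\) at the critical exponent. We follow their scheme, and write the computation in terms of \(\log u\) as in Jiang--Li--Wang \cite{JLW26}. What we add is that the coefficients are adapted to \(\alpha\), so that subcriticality carries the argument past \(\tau=1\).

In this section and the next, suppose that \(u\) is a solution as in Theorem \ref{thm:main}. With \(a\) and \(\kappa\) given by \eqref{constants}, set
\[w=\log u,\qquad X=|\nabla w|^2,\qquad Y=\kappa^{-1/2}u^{2a},\qquad Z=-\frac{\Delta u}{u},\qquad G=aX+Y.\]
These functions are of class \(C^2\), with \(X,Z\geqslant0\) and \(Y,G>0\). Moreover,
\[\Delta w=-Z-X,\qquad\nabla Y=2aY\nabla w,\qquad\Delta^2u=\kappa Y^2u.\]
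Let \(Lf=u^{-2}\dv(u^2\nabla f)=\Delta f+2\langle\nabla w,\nabla f\rangle\). Since \(u^2\nabla Z=\Delta u\nabla u-u\nabla\Delta u\) and \(Y\) is a constant multiple of \(e^{2aw}\), we have
\begin{equation}\label{LZY}
LZ=Z^2-\kappa Y^2,\qquad LY=2aY\big((1+2a)X-Z\big).
\end{equation}
Bochner's formula and \(\mathrm{Ric}\geqslant0\) give \(\Delta X\geqslant2|\nabla^2w|^2+2\langle\nabla w,\nabla\Delta w\rangle\), that is,
\begin{equation}\label{LX}
LX\geqslant2|\nabla^2w|^2-2\langle\nabla w,\nabla Z\rangle.
\end{equation}

The following lemma is a weighted form of the Keller--Osserman principle, proved by the usual test function argument.

\begin{lemma}\label{lem}
Let \(\beta\in\mathbb R\), \(\delta>0\), and \(p>1\) with \(2p+4>n\). If \(f\in C^2(M)\) satisfies
\begin{equation}\label{hyp}
\Delta f+(p-1)\beta\langle\nabla w,\nabla f\rangle+\beta(Z+X-p\beta X)f\geqslant\delta f^2\quad\text{on }\{f>0\},
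\end{equation}
then \(f\leqslant0\) on \(M\).
\end{lemma}

\begin{proof}
Let \(V=\nabla f-\beta f\nabla w\). The left side of \eqref{hyp} equals \(\dv V+p\beta\langle\nabla w,V\rangle\). Hence the \(C^1\) vector field \(f_+^pV\) satisfies
\[\dv(f_+^pV)=pf_+^{p-1}|V|^2+f_+^p\big(\dv V+p\beta\langle\nabla w,V\rangle\big)\geqslant pf_+^{p-1}|V|^2+\delta f_+^{p+2}.\]
Multiply by \(\eta^{2p+4}\), where \(\eta=\min\{1,(2-d(o,\cdot)/R)_+\}\), and integrate by parts. By Cauchy's inequality,
\begin{align*}
\int_M\big(pf_+^{p-1}|V|^2+\delta f_+^{p+2}\big)\eta^{2p+4}
&\leqslant\frac{2p+4}{R}\int_Mf_+^p|V|\eta^{2p+3}\\
&\leqslant\int_Mpf_+^{p-1}|V|^2\eta^{2p+4}+\frac C{R^2}\int_M(f_+\eta^2)^{p+1}.
\end{align*}
Thus \(\int_M(f_+\eta^2)^{p+2}\leqslant CR^{-2}\int_M(f_+\eta^2)^{p+1}\). H\"older's inequality and Bishop's bound \(\Vol(B_{2R})\leqslant CR^n\) now give
\[\int_{B_R}f_+^{p+2}\leqslant CR^{-2p-4}\Vol(B_{2R})\leqslant CR^{n-2p-4}.\]
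Letting \(R\to\infty\), we get \(f_+\equiv0\).
\end{proof}

We can now prove \eqref{pointwise}.

\begin{proposition}\label{prop:est}
The number \(\tau:=\inf_MZ/G\) is greater than \(1\).
\end{proposition}

\begin{proof}
For \(t\geqslant0\), put \(s=at\) and \(K=tG-Z=sX+tY-Z\). Then
\[\langle\nabla w,\nabla Z\rangle=2s\nabla^2w(\nabla w,\nabla w)+2sXY-\langle\nabla w,\nabla K\rangle.\]
Inserting this into \eqref{LX} and using \eqref{LZY}, we find
\begin{align*}
\Delta K+2(1-s)\langle\nabla w,\nabla K\rangle\geqslant{}&2s\,|\nabla^2w-s\,dw\otimes dw|^2-2s^3X^2\\
&+2sY\big((1+2a-2s)X-Z\big)-Z^2+\kappa Y^2.
\end{align*}
The tensor \(\nabla^2w-s\,dw\otimes dw\) has trace \(-Z-(1+s)X\). Therefore
\begin{equation}\label{LK}
\Delta K+2(1-s)\langle\nabla w,\nabla K\rangle\geqslant Q_t(Z),
\end{equation}
where
\[Q_t(z)=\frac{2s}n\big(z+(1+s)X\big)^2-2s^3X^2+2sY\big((1+2a-2s)X-z\big)-z^2+\kappa Y^2.\]

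We evaluate \(Q_t\) at \(z=tG=sX+tY\). With \(\rho(t)=\frac2n(1+2s)-s=\frac{2-(n-4)s}{n}\), we obtain
\[Q_t(tG)=sA_1X^2+2sA_2XY+A_3Y^2,\]
where
\[A_1=(1+2s)\rho,\qquad A_2=t\rho+(1-t)(1+2a-s),\qquad A_3=\kappa-t^2\Big(1+2a-\frac{2s}n\Big).\]
For \(t\in[0,1]\) we have \(s\leqslant a<\frac2{n-4}\), so \(\rho\), \(A_1\) and \(A_2\) are positive. The function \(A_3\) decreases on \([0,1]\), and by \eqref{constants}
\[A_3(1)=\frac{2a}n-\frac{a^2}{1+2a}=\frac{a\rho(1)}{1+2a}>0.\]
By continuity, all three coefficients stay positive on a slightly larger closed interval. So there are \(c>0\) and \(\varepsilon_0\in(0,1)\), depending only on \(n\) and \(\alpha\), such that
\begin{equation}\label{Qpos}
Q_t(tG)\geqslant ctG^2\qquad\text{for }0\leqslant t\leqslant1+\varepsilon_0.
\end{equation}

Now \(\tau\geqslant0\) because \(Z\geqslant0\). Suppose that \(\tau\leqslant1\), and take \(t=\tau+\varepsilon\) with \(0<\varepsilon\leqslant\varepsilon_0\). On \(\{K>0\}\) we have \(0\leqslant Z<tG\) and \(K\leqslant\varepsilon G\). For \(0\leqslant z\leqslant tG\),
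\[|Q_t'(z)|=\Big|\frac{4s}n\big(z+(1+s)X\big)-2sY-2z\Big|\leqslant C_0tG,\]
with \(C_0\) depending only on \(n\) and \(\alpha\). Fix \(\varepsilon\) so small that \(C_0\varepsilon\leqslant c/2\). Then \eqref{Qpos} gives
\begin{equation}\label{QZ}
Q_t(Z)\geqslant Q_t(tG)-C_0tGK\geqslant\frac{ct}2G^2\quad\text{on }\{K>0\}.
\end{equation}

Finally, let \(\beta=\frac{2(1-s)}{p-1}\). As \(p\to\infty\), \(\beta\) tends to \(0\) and \(p\beta\) stays bounded. On \(\{K>0\}\) we have \(X\leqslant G/a\), \(Z\leqslant2G\) and \(K\leqslant G\). Hence, for large \(p\),
\[|\beta(Z+X-p\beta X)K|\leqslant\frac{ct}4G^2\quad\text{on }\{K>0\}.\]
Together with \eqref{LK} and \eqref{QZ}, this shows that \(f=K\) satisfies \eqref{hyp} with \(\delta=ct/4\). By Lemma \ref{lem}, \(Z\geqslant tG\) on \(M\). Since \(t>\tau\), this contradicts the definition of \(\tau\).
\end{proof}

\section{A factorization identity: proof of Theorem \ref{thm:main}}\label{sec:identity}

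The difference \(Z-G\), which Proposition \ref{prop:est} bounds from below, appears as a factor in the following identity.

\begin{proposition}\label{prop:id}
Let \(b=\frac{1+a}{1+2a}\) and \(P=Z-bY\). Then
\begin{equation}\label{identity}
LP+a\big(Z-(1+a)X\big)P=(Z-G)\big((1+a)Z+\kappa Y\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{LZY}, \(LP=Z^2-\kappa Y^2-2a(1+a)XY+2abYZ\). So the left side equals
\[(1+a)Z^2-a(1+a)XZ+abYZ-a(1+a)(2-b)XY-\kappa Y^2.\]
Since \(ab=\kappa-(1+a)\) and \((1+a)(2-b)=\kappa\), this is \((Z-aX-Y)\big((1+a)Z+\kappa Y\big)\).
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:est}, \(Z\geqslant\tau G\) with \(\tau>1\). In particular \(Z>Y\), and since \(0<b<1\), we have \(0<P<Z\) on \(M\). Also \(Z-G\geqslant(1-\tau^{-1})Z\). Thus \eqref{identity} gives
\[LP+a\big(Z-(1+a)X\big)P\geqslant(1-\tau^{-1})P^2.\]
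This is exactly \eqref{hyp} for \(f=P\), with \(\beta=a\) and \(p=1+\frac2a\). As \(a<\frac2{n-4}\), we have \(p>n-3\), so \(p>1\) and \(2p+4>n\). Lemma \ref{lem} yields \(P\leqslant0\), a contradiction.
\end{proof}

\begin{remark}
The constants are suggested by the critical case. If \(a=\frac2{n-4}\) and \(u\) is the standard solution in \(\mathbb R^n\), a multiple of \((1+|x|^2)^{-\frac{n-4}2}\), then \(Z\equiv G\) and \(u^{-a}P\) is constant. In that case \(\rho(1)=0\), and the continuity argument stops at \(\tau=1\).
\end{remark}

\section{The sign of the Laplacian: proof of Theorem \ref{thm:sign}}\label{sec:sign}

Here we use the cutoff functions of Cheeger--Colding \cite[Theorem 6.33]{CC96}. Since \(\mathrm{Ric}\geqslant0\), for each \(R>0\) there is a smooth function \(\zeta:M\to[0,1]\), equal to \(1\) on \(B_R\) and supported in \(B_{2R}\), with \(|\nabla\zeta|^2+|\Delta\zeta|\leqslant CR^{-2}\).

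\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:sign}]
Let \(\mu=\frac{\alpha+1}{\alpha-1}>1\), and for \(\lambda\geqslant0\) set \(H_\lambda=\Delta u+\lambda u-\lambda^\mu\). Since \(\mu+1=\frac{2\alpha}{\alpha-1}\), Young's inequality gives
\begin{equation}\label{H}
\Delta H_\lambda-\lambda H_\lambda=u^\alpha-\lambda^2u+\lambda^{\mu+1}\geqslant0.
\end{equation}
Suppose that \(\Delta u>0\) at some point, which we take to be \(o\). Then \(m:=\sup_{\lambda\geqslant0}\lambda H_\lambda(o)>0\).

Let \(k=2\mu+2\). The function \(\lambda H_\lambda\zeta^k\) on \([0,\infty)\times\overline{B_{2R}}\) is nonpositive for all large \(\lambda\), so it attains its maximum, which is at least \(m\). At a maximum point, \(\lambda\), \(H_\lambda\) and \(\zeta\) are positive. Differentiating in \(\lambda\) there gives \(H_\lambda+\lambda u=\mu\lambda^\mu\), and hence \(H_\lambda\leqslant\mu\lambda^\mu\). In the space variable, \(\log H_\lambda+k\log\zeta\) has zero gradient and nonpositive Laplacian at that point. By \eqref{H},
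\[\lambda\leqslant\frac{\Delta H_\lambda}{H_\lambda}\leqslant k(k+1)\frac{|\nabla\zeta|^2}{\zeta^2}-k\frac{\Delta\zeta}{\zeta}\leqslant\frac C{R^2\zeta^2}.\]
Consequently
\[m\leqslant\lambda H_\lambda\zeta^k\leqslant\mu(\lambda\zeta^2)^{\mu+1}\leqslant CR^{-k},\]
which is false for large \(R\). Thus \(\Delta u\leqslant0\). The last assertion now follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
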